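\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title[Undecidability of $p$-integrality]{On the undecidability of $p$-integrality in families of hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33C20, 11U05; Secondary 33C70, 11T23, 68Q17}
\begin{abstract}
Let $p$ be a prime number. We consider families of classical hypergeometric series ${}_rF_{r-1}$ whose parameters depend linearly on finitely many rational variables. We show that every recursively enumerable set can be read off from the $p$-integral members of such a family. Hence no algorithm decides whether a family has a $p$-integral member. Likewise, no algorithm decides whether a family of toric exponential sums has a multiplicative twist satisfying a given estimate of Ax-Katz type. For a single $A$-hypergeometric series, deciding $p$-integrality is PSPACE-complete.
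\end{abstract}
\maketitle

\section{Introduction}

Series solutions with $p$-integral coefficients are the starting point of Dwork's formulas for eigenvalues of Frobenius. The coefficients of a hypergeometric series are explicit, so one might hope for an explicit description of the parameters that make them $p$-integral. Dwork\cite[Lemma~2.2]{D} found a sufficient condition on the $p$-adic digits of the parameters. Adolphson and Sperber\cite{AS} expressed the $p$-integrality of an $A$-hypergeometric series as a minimum problem for digit sums, deduced further sufficient conditions, and related the question to the $p$-divisibility of exponential sums. The purpose of this paper is to show that a complete effective description does not exist, either for the series or for the exponential sums. The obstruction is already present for the classical series in one variable, and for every prime.

Fix a prime $p$ and let $\Z_{(p)}$ be the ring of $p$-integral rational numbers. With the notation $(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1)$, the classical series is
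\begin{equation}\label{classical}
{}_rF_{r-1}\bigg(\begin{matrix}\theta_1&\dots&\theta_r\\ \sigma_1&\dots&\sigma_{r-1}\end{matrix}\;\bigg|\;t\bigg)
=\sum_{n=0}^\infty\frac{(\theta_1)_n\cdots(\theta_r)_n}{n!\,(\sigma_1)_n\cdots(\sigma_{r-1})_n}t^n.
\end{equation}
A {\it linear family\/} is a list of polynomials $\theta_1,\dots,\theta_r,\sigma_1,\dots,\sigma_{r-1}\in\Z_{(p)}[s_1,\dots,s_m]$ of degree at most one. Its {\it members\/} are the series (\ref{classical}) obtained from the points $s\in\Z_{(p)}^m$ at which all parameters lie in $(0,1]$. This is the range of parameters considered in \cite[Section~4]{AS}. We call a series {\it $p$-integral\/} if all its coefficients are.

\begin{theorem}\label{main}
Let $E$ be a nonempty recursively enumerable set of positive integers. There are a linear family and a power $Q$ of $p$ with the following property. Put $t_e=p^3(Q^{-2}+Q^{-3}+\cdots+Q^{-e-1})$. A positive integer $e$ lies in $E$ if and only if the family has a $p$-integral member with $t_e<\theta_1<t_{e+1}$.

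Furthermore, no algorithm decides whether a given linear family has a $p$-integral member.
\end{theorem}

Taking $E$ nonrecursive gives one fixed family for which it is undecidable whether a given interval contains the first parameter of a $p$-integral member. In particular, the $p$-integral members of this family cannot be recognized by a finite automaton that reads the digits of the parameters, whereas Dwork's condition can be checked by one. The theorem remains true with ``$p$-adically bounded'' in place of ``$p$-integral'' (see Lemma~\ref{criterion}).

There is a parallel result for exponential sums. Let $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq\Z^n$, let $m\leq n$, and let $\chi=(\chi_1,\dots,\chi_m)$ be multiplicative characters of a finite field $\F_q$ of characteristic~$p$. Let $\Psi$ be a nontrivial additive character of $\F_p$. All characters take values in $\overline{\mathbb Q}_p$. For a finite extension $\F$ of $\F_q$ and $\lambda\in\F^N$ put
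\[ S(\lambda,\chi)=\sum_{x\in(\F^\times)^n}\prod_{i=1}^m\chi_i\big({\rm Norm}_{\F/\F_q}(x_i)\big)\;\Psi\bigg({\rm Tr}_{\F/\F_p}\sum_{j=1}^N\lambda_jx^{{\bf a}_j}\bigg). \]
Let $\mu(A,\chi)$ be the infimum of $\ord S(\lambda,\chi)/\ord|\F|$ over all $\F$ and $\lambda$. This is the best exponent in a divisibility estimate for the family, of the kind proved in \cite{Ax,AS0}.

\begin{theorem}\label{sums}
No algorithm decides, given $A$, $m$, and an integer $\nu$, whether there exist $q$ and $\chi$ with $\mu(A,\chi)\geq\nu$.
\end{theorem}

Our last result concerns a single $A$-hypergeometric series. We recall the setting of~\cite{AS}. Let $L\subseteq\Z^N$ be the lattice of linear relations among the ${\bf a}_j$ and put $R=(\Z_{(p)}\cap[-1,0])^N$. For $v\in R$, let $L_v$ consist of those $l\in L$ for which $v+l$ and $v$ have negative integers in the same coordinates. With $\pi^{p-1}=-p$, put
\[ \Phi_v(\lambda)=\sum_{l\in L_v}\frac{\prod_{l_j<0}v_j(v_j-1)\cdots(v_j+l_j+1)}{\prod_{l_j>0}(v_j+1)\cdots(v_j+l_j)}\,\pi^{l_1+\cdots+l_N}\lambda^{v+l}. \]
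Write $w_p$ for the sum of the base $p$ digits of a nonnegative integer, or of all coordinates of a vector of such integers. Put $w(v)=w_p((1-p^b)v)/b$ for any $b\geq1$ with $(1-p^b)v\in\Z^N$. Let $R_\beta=\{v\in R\mid\sum v_j{\bf a}_j=\beta\}$ and let $w(R_\beta)$ be the infimum of $w$ on $R_\beta$. By \cite[Theorem~1.5]{AS}, for $v\in R_\beta$,
\begin{equation}\label{AScrit}
\text{$\Phi_v$ is $p$-integral if and only if $w(v)=w(R_\beta)$.}
\end{equation}
Adolphson and Sperber note that they have no general procedure for finding $w(R_\beta)$. We determine how hard it is to apply their criterion.

\begin{theorem}\label{pspace}
The problem of deciding, given $A$ and $v\in R$ in binary notation, whether $\Phi_v$ is $p$-integral is {\rm PSPACE}-complete. It remains so when $A$ lies in an affine hyperplane not containing the origin and $v\in\{0,-1\}^N$, in which case the coefficients of $\Phi_v$ are, up to sign, ratios of factorials.
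\end{theorem}

Earlier algorithms treat one choice of parameters at a time. Christol\cite{C} gave a criterion for the $p$-adic boundedness of a given series (\ref{classical}); see also Franc-Gannon-Mason\cite{FGM}. Caruso and F\"urnsinn\cite{CF} compute the least valuation of its coefficients by means of matrices over the min-plus semiring. Thus each member of a linear family can be tested, and Theorem~\ref{main} shows that there is no computable bound for the denominators of the parameters of the first $p$-integral one. For a fixed twist, the optimal divisibility of exponential sums is studied by Moreno-Shum-Castro-Kumar\cite{MSCK}, Blache\cite{B}, and Phigareau\cite{P}.

Our proofs draw on three ideas from logic and computer science. Jones and Matiyasevich\cite{JM} recorded the run of a register machine in the digits of integers and controlled it by the divisibility of binomial coefficients. Krob\cite{K} proved that the positivity problem for min-plus automata is undecidable, and later proofs \cite{ABK,DGM} let the minimizing path search a proposed run for errors. Finally, in the theory of Petri nets with resets \cite{AK,DFS}, many tests for zero are replaced by a single global count. These results do not apply directly here. The min-plus matrices that come from a hypergeometric series have a very special form, and the digits of its parameters are arbitrary. One series has to force its parameters to describe a run and also has to verify that run.

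Section 2 restates $p$-integrality in terms of digits. In Section 3 we attach a family of series to a counter machine and reduce Theorem~\ref{main} to Proposition~\ref{key}, which is proved in Section~4. Theorems~\ref{sums} and~\ref{pspace} are proved in Sections~5 and~6. Our families depend on $p$ and are very large. We do not know the smallest $r$ or $m$ for which undecidability occurs.

\section{Digits and $p$-integrality}

Let $G=\Z_{(p)}/\Z$. Multiplication by $p$ is an automorphism of $G$. For $x\in G$ and $\tau\in\Z$, let $\fr{x}_\tau$ be the representative of $-p^{-\tau}x$ in $(0,1]$. The {\it digits\/} $x_\tau\in\{0,\dots,p-1\}$ of $x$ are defined by
\begin{equation}\label{digit}
p\fr{x}_{\tau+1}=x_\tau+\fr{x}_\tau.
\end{equation}
One has
\begin{equation}\label{expansions}
\fr{x}_0=\sum_{\tau<0}x_\tau p^\tau\quad\text{in ${\mathbb R}$},\qquad -\fr{x}_0=\sum_{\tau\geq0}x_\tau p^\tau\quad\text{in $\Z_p$}.
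\end{equation}
The map $x\mapsto(x_\tau)_{\tau\in\Z}$ identifies $G$ with the set of periodic digit sequences that are not identically zero. Note that all digits of $0\in G$ equal $p-1$. We have $(px)_\tau=x_{\tau-1}$, and $(-x)_\tau=p-1-x_\tau$ if $x\neq0$. If $z=x+y$, then the {\it carries\/} $\kappa_\tau=\fr{x}_\tau+\fr{y}_\tau-\fr{z}_\tau$ lie in $\{0,1\}$ and satisfy
\begin{equation}\label{carry}
z_\tau+p\kappa_{\tau+1}=x_\tau+y_\tau+\kappa_\tau.
\end{equation}
If $x_\tau+y_\tau\leq p-1$ for all $\tau$, then $z_\tau=x_\tau+y_\tau$ for all $\tau$.

We write $x<_\tau y$, and say that $x$ is {\it below $y$ at time $\tau$}, if $\fr{x}_\tau<\fr{y}_\tau$. Equation~(\ref{digit}) gives the following rule, which we use constantly.
\begin{equation}\label{rule}
\begin{split}
&\text{If $x_\tau<y_\tau$, then $x<_{\tau+1}y$.}\\
&\text{If $x_\tau=y_\tau$, then $x<_{\tau+1}y$ if and only if $x<_\tau y$.}
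\end{split}
\end{equation}
Write $x\preceq y$ if $x_\tau\leq y_\tau$ for all $\tau$. This holds if and only if $x\leq_\tau y$ for all~$\tau$. We say that $y$ is {\it between $a$ and $b$ at time $\tau$\/} if $a<_\tau y\leq_\tau b$. By (\ref{rule}),
\begin{equation}\label{between}
\text{if $a_\tau=b_\tau$, then}\quad a<_{\tau+1}y\leq_{\tau+1}b\iff y_\tau=a_\tau\text{ and }a<_\tau y\leq_\tau b.
\end{equation}

A {\it divisor\/} is a finite formal sum $D=\sum_{a\in G}\epsilon_a[a]$ with $\epsilon_a\in\Z$. Put
\[ F_D(t)=\sum_{n=0}^\infty\prod_a\bigg(\frac{(\fr{a}_0)_n}{n!}\bigg)^{\epsilon_a}t^n. \]
If $\sum\epsilon_a\geq1$, this is a series (\ref{classical}) with parameters in $(0,1]$. For $y\in G$ put
\[ \xi_\tau(D,y)=\sum_{a<_\tau y}\epsilon_a. \]
This is additive in $D$ and periodic in $\tau$. We denote its mean value over $\tau$ by $\bar\xi(D,y)$. The next lemma is a form of the criteria in \cite{C} and \cite{AS}.

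\begin{lemma}\label{criterion}
The following are equivalent.\\
{\bf (a)} $F_D$ is $p$-integral.\\
{\bf (b)} The coefficients of $F_D$ are $p$-adically bounded.\\
{\bf (c)} $\bar\xi(D,y)\geq0$ for all $y\in G$.
\end{lemma}

\begin{proof}
For $a\in G$ put $a^{(\tau)}=\sum_{0\leq j<\tau}a_jp^j$, and for an integer $n\geq0$ let $n^{(\tau)}$ be its least nonnegative residue mod $p^\tau$. By (\ref{expansions}), $\fr{a}_0+i$ is divisible by $p^\tau$ exactly when $i\equiv a^{(\tau)}\pmod{p^\tau}$. Counting such $i$ in $[0,n)$ shows that the coefficient of $t^n$ in $F_D$ has valuation
\begin{equation}\label{kummer}
\sum_{\tau\geq1}\ \sum_{a^{(\tau)}<n^{(\tau)}}\epsilon_a.
\end{equation}

Clearly (a) implies (b). Let $y\in G$ and let $N$ be a common period of $y$ and of the elements $a$ occurring in $D$. Take $n=y^{(N')}$ with $N'$ large. For $N\leq\tau\leq N'$ the conditions $a^{(\tau)}<n^{(\tau)}$ and $a<_\tau y$ agree. For $\tau\geq N'+N$ we have $a^{(\tau)}>n$, since $a$ has a nonzero digit in every period. Thus (\ref{kummer}) equals $N'\bar\xi(D,y)+O(1)$, and (b) implies (c).

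Now let $N$ be a common period of the $a$, and let $0<n<p^{N'}$ with $N$ dividing~$N'$. Let $y$ have period $N'+N$ and satisfy $y^{(N'+N)}=n$. Its digits $y_{-N},\dots,y_{-1}$ vanish, so $y<_0a$ for all $a$ in $D$. Hence $a^{(\tau)}<n^{(\tau)}$ is equivalent to $a<_\tau y$ for $1\leq\tau\leq N'+N$, and (\ref{kummer}) equals $(N'+N)\bar\xi(D,y)$. So (c) implies (a).
\end{proof}

By (c), the $p$-integrality of $F_D$ is unaffected if every element of $D$ is multiplied by the same power of $p$.

{\bf Example 1:} Let $D=[a]-[b]$. If $a\preceq b$, then $\xi_\tau(D,y)$ is $1$ when $y$ is between $a$ and $b$ at time $\tau$ and is $0$ otherwise. If $a\not\preceq b$, then $\bar\xi(D,a)<0$. Thus $F_D$ is $p$-integral if and only if $a\preceq b$.

\section{Hypergeometric series attached to a machine}

A {\it machine\/} with $k$ counters is a finite directed graph with the following data on its set of edges ${\mathcal T}$. Each $T\in{\mathcal T}$ carries integers $\Delta_1(T),\dots,\Delta_k(T)\in\{-1,0,1\}$ and a subset of $\{1,\dots,k\}$, whose elements are the counters that $T$ {\it tests}. If $T$ tests~$i$, then $\Delta_i(T)=0$. A distinguished edge $*$ tests all counters. We also require that there be at least three edges, one of which is a loop that tests no counter. Put $\delta(T)=\sum_{i=1}^k\Delta_i(T)$.

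A {\it cycle\/} is a periodic path $(T_J)_{J\in\Z}$ that uses the edge $*$. It is {\it full\/} if it uses every edge. An {\it $i$-segment\/} of a cycle is an interval $[J_0,J_1)$ such that $T_{J_0}$ and $T_{J_1}$ test $i$ and no intermediate edge does. The cycle is {\it balanced\/} if for every $i$ the sum of $\Delta_i(T_J)$ over every $i$-segment is zero. In that case there are unique periodic functions $C_i\colon\Z\to\Z$, the values of the counters, such that
\[ C_i(J+1)=C_i(J)+\Delta_i(T_J),\qquad C_i(J)=C_i(J+1)=0\ \text{ if $T_J$ tests $i$.} \]
A {\it computation\/} is a balanced cycle with $C_i(J)\geq0$ for all $i$ and $J$.

Put $B=4k+6$. The digit $x_{JB+j}$, $0\leq j<B$, will be called the digit of $x$ in {\it place\/} $j$ of {\it block\/} $J$. Let $c\in G$ be the class of $1/(1-p^B)$. It has digit $1$ in place $0$ of every block and digit $0$ elsewhere. For a set $P$ of places put $c_P=\sum_{j\in P}p^jc$. The variables of our family are elements $s=(s_T)\in G^{\mathcal T}$ satisfying
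\begin{equation}\label{sumc}
\sum_{T\in{\mathcal T}}s_T=c.
\end{equation}
The {\it code\/} of a full cycle is the solution of (\ref{sumc}) in which $s_T$ has digit $1$ in place $0$ of the blocks $J$ with $T_J=T$ and has all other digits zero. Let $m_i$ be the sum of the $s_T$ over the edges $T$ that test $i$. Let $\Lambda$ be the following list of linear forms in $s$:
\[ s_T;\qquad m_i;\qquad s_T+s_{T'}\ \ (T\neq T');\qquad p^Bs_T+s_{T'}\ \ (\text{$T'$ cannot follow $T$}). \]
In the last case $T=T'$ is allowed. If $s$ is a code, then $\ell\preceq c$ for all $\ell\in\Lambda$.

Let $\Pi=\{3,\dots,B-2\}$. We single out the subsets
\[ P_0=\{3,4\},\qquad P_i=\{3,4,4i+2,4i+4\}\quad(1\leq i\leq k), \]
and put $z_i=pc+c_{P_i}$ for $0\leq i\leq k$ and $u=pc+c_\Pi$. For $1\leq i\leq k$ put
\begin{align*}
a_i^+&=z_i+p^{4i+3}m_i,& b_i^+&=z_i+p^{4i+3}c,\\
a_i^-&=z_i-p^{4i+4}m_i,& b_i^-&=z_i-p^{4i+4}c.
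\end{align*}
For $P\subseteq\Pi$ put $h_P=c+c_P$, $h_P'=h_P+p^{B-1}c$, and
\[ g(T,P)=\begin{cases}-\delta(T)&\text{if $P=P_0$,}\\ (k+1)\Delta_i(T)-\delta(T)&\text{if $P=P_i$, $1\leq i\leq k$,}\\ 2k+1&\text{otherwise.}\end{cases} \]
We define four divisors depending on $s$:
\begin{align*}
D_1&=\sum_{T\in{\mathcal T}}\sum_{P\subseteq\Pi}g(T,P)\Big(\big([h_P]-[h_P+p^2s_T]\big)-\big([h_P']-[h_P'+p^2s_T]\big)\Big),\\
D_2&=\sum_{i=1}^k\Big(\big([b_i^-]-[a_i^-]\big)+\big([a_i^+]-[b_i^+]\big)\Big),\\
D_3&=[u]+\big([ps_*]-[pc]\big),\\
D_4&=\sum_{\ell\in\Lambda}\Big(\big([p^3\ell]-[p^3c]\big)+\big([p^4\ell]-[p^4c]\big)\Big).
\end{align*}
Let $K_1=4B\sum_{T,P}|g(T,P)|$ and $K_2=4Bk(k+1)$, let $K_3=K_1+2k+1$ and $K_4=3(K_1+K_2)+1$, and put
\begin{equation}\label{Ds}
D(s)=D_1+(k+1)D_2+K_3D_3+K_4D_4.
\end{equation}
The coefficients of $D(s)$ sum to $K_3$.

{\bf Remark:} One may think of $y$ in Lemma~\ref{criterion} as an inspector who looks for an error in $s$. The divisor $D_4$ rewards $y$ for misplaced digits of $s$, and $D_3$ restricts the digits of~$y$. In a block where it agrees with $z_i$, the inspector follows counter $i$ and pays $g(T,P_i)$ through $D_1$. The divisor $D_2$ makes it unprofitable to begin following counter $i$ anywhere except at a test of $i$.

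\begin{proposition}\label{key}
{\bf (a)} If $s$ is the code of a full computation, then $F_{D(s)}$ is $p$-integral.\\
{\bf (b)} If $s$ satisfies $(\ref{sumc})$ and $F_{D(s)}$ is $p$-integral, then $s$ is the code of a full balanced cycle.
\end{proposition}

We postpone the proof to the next section and first deduce Theorem~\ref{main}. The required machines are supplied by the following lemma.

\begin{lemma}\label{machines}
Let $E$ be a nonempty recursively enumerable set of positive integers.\\
{\bf (a)} There is a machine $M$ with a loop ${\rm in}$, such that $*$ is the only other edge entering the vertex of ${\rm in}$ and an edge ${\rm go}$ is the only other edge leaving it, with the following property. If the path $*\,({\rm in})^e\,{\rm go}$ occurs in a balanced cycle, then $e\in E$. If $e\in E$, it occurs in a full computation.\\
{\bf (b)} There is a computable sequence of machines $M_e$, $e\geq1$, containing $M$, such that $M_e$ has a full computation if $e\in E$ and has no full balanced cycle if $e\notin E$.
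\end{lemma}

\begin{proof}
By Minsky\cite{M}, there is a deterministic program acting on registers $1,\dots,k-1$ which, started with $e$ in register $1$ and zero in the others, halts if and only if $e\in E$. We may assume that it empties all registers before halting. Apart from the halting instruction, its instructions have the forms ``add $1$ to register $i$ and go to $I'$'' and ``if register $i$ is zero go to $I'$, otherwise subtract $1$ from it and go to $I''$.''

Take one vertex for each instruction. An instruction of the first kind gives an edge to $I'$ with $\Delta_i=1$. (Increments and tests that are not mentioned are absent.) An instruction of the second kind gives an edge to $I'$ that tests $i$. It also gives a route to $I''$ through two new vertices, consisting in order of
\begin{itemize}
\item an edge with $\Delta_i=-1$,
\item a loop with $\Delta_i=-1$, $\Delta_k=1$, followed by an edge that tests $i$,
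\item a loop with $\Delta_i=1$, $\Delta_k=-1$, followed by an edge that tests $k$.
\end{itemize}
Finally, $*$ leads from the halting vertex to a new vertex, which carries the loop ${\rm in}$ with $\Delta_1=1$, and ${\rm go}$ leads from there to the first instruction.

Suppose that a balanced cycle enters one of the above routes with $C_i=n$ and $C_k=0$. The two tests force each loop to be traversed $n-1$ times. So $n\geq1$, both counters stay nonnegative, and the route ends with $C_i=n-1$, $C_k=0$. It follows that after $*\,({\rm in})^e\,{\rm go}$ a balanced cycle follows the run of the program on input $e$. It must return to $*$, so $e\in E$. Conversely, every halting run gives a computation. Now delete the edges that occur in no halting run. Halting runs can be concatenated at~$*$, and finitely many of them use all the remaining edges. This proves (a).

To obtain $M_e$, add to $M$ a new path from the halting vertex to the first instruction, consisting of an edge that tests all counters followed by $e$ edges with $\Delta_1=1$. A full cycle must use this path, and the same argument proves (b).
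\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
For any of the machines of Lemma~\ref{machines}, we lift $D(s)$ to a linear family. Put $Q=p^B$. Regard $c$ as the rational number $1/(1-Q)$, regard the $s_T$ with $T\neq*$ as variables in $\Z_{(p)}$, and define $s_*$ by (\ref{sumc}). In the forms of $\Lambda$ replace $p^Bs_{\rm go}$ by $p^Bs_{\rm go}+1$. Every symbol $[a]$ in the formulas for $D_1,\dots,D_4$ now gives a polynomial $a(s)$ of degree at most one over $\Z_{(p)}$. Take $-a(s)$ as an upper or a lower parameter according to the sign of its coefficient in (\ref{Ds}), with the corresponding multiplicity, and add $K_3-1$ lower parameters equal to $1$. Number the upper parameters so that $\theta_1=-p^3s_{\rm in}$. If all parameters lie in $(0,1]$, the resulting series is $F_{D(s)}$. By Proposition~\ref{key}(b), every $p$-integral member reduces mod $\Z$ to the code of a full balanced cycle.

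Conversely, take a full computation, indexed so that $T_{-1}={\rm go}$, and put
\[ s_T=\sum_{J\geq0,\ T_J=T}Q^J\in\Z_{(p)}, \]
the sum being $p$-adic. The correction made to $p^Bs_{\rm go}$ accounts for $T_{-1}$, so each $a(s)$ is equal to the $p$-adic sum $\sum_{\tau\geq0}a_\tau p^\tau$ formed from the digits of its class in $G$. By (\ref{expansions}) all parameters lie in $(0,1]$, and by Proposition~\ref{key}(a) we obtain a $p$-integral member.

The family attached to $M_e$ therefore has a $p$-integral member if and only if $e\in E$. For nonrecursive $E$ this gives the second assertion. For the first, use the family attached to $M$. If $s$ is the code of a full cycle, then (\ref{expansions}) gives
\[ \theta_1=p^3\sum_{j\geq1,\ T_{-j}={\rm in}}Q^{-j}. \]
Hence $t_e<\theta_1<t_{e+1}$ holds exactly when $T_{-e-1}=\dots=T_{-2}={\rm in}$ while $T_{-e-2}$ and $T_{-1}$ differ from ${\rm in}$. This says that $T_{-e-2}\cdots T_{-1}$ is the path $*\,({\rm in})^e\,{\rm go}$, and Lemma~\ref{machines}(a) completes the proof.
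\end{proof}

\section{Proof of Proposition \ref{key}}

The {\it times of block $J$\/} are $\tau=JB+1,\dots,JB+B$. We refer to $\tau=JB+j+1$ as the time {\it after place $j$}. Put
\[ \Xi_J(D,y)=\sum_{\tau=JB+1}^{JB+B}\xi_\tau(D,y). \]
For all $s$, $y$, and $J$ we have
\begin{equation}\label{trivial}
|\Xi_J(D_1,y)|\leq K_1,\qquad (k+1)|\Xi_J(D_2,y)|\leq K_2.
\end{equation}

We begin by evaluating the contribution of $D_1$. Call block $J$ {\it regular\/} for $s$ if for all $T$ and $P$ the following holds: the digit $(s_T)_{JB}$ is $0$ or $1$, and in block $J$ the digits of $h_P+p^2s_T$ and $h_P'+p^2s_T$ are obtained from those of $h_P$ and $h_P'$ by putting $(s_T)_{JB}$ in place $2$. If $s$ is a code, all blocks are regular.

\begin{lemma}\label{signal}
Suppose that block $J$ is regular and that in this block no digit of $y$ exceeds the corresponding digit of $u$. Let $P(y)$ be the set of places in $\Pi$ where $y$ has digit $1$ in block $J$. Then
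\[ \Xi_J(D_1,y)=y_{JB+1}\sum_{T\in{\mathcal T}}(s_T)_{JB}\,g(T,P(y)). \]
\end{lemma}

\begin{proof}
The digits of $y$ in places $0$, $2$, and $B-1$ are zero. Fix $T$ and $P$ and consider the two pairs $(h_P,h_P+p^2s_T)$ and $(h_P',h_P'+p^2s_T)$. All four elements have digit $1$ in place $0$ and digit $0$ in place $1$. So $y$ is below all four after place $0$. After place~$1$ it is below all four or above all four, according as $y_{JB+1}$ is $0$ or $1$. After place~$2$ it is between the members of both pairs if $y_{JB+1}=(s_T)_{JB}=1$, and otherwise it is still on the same side of all four.

In the remaining places the two members of each pair have equal digits. In the second case the pairs therefore contribute nothing. In the first case, by (\ref{between}), each pair contributes $1$ for as long as $y$ copies its digits, and $0$ afterward. The two pairs agree up to place $B-2$, so their contributions cancel until then. After place $B-1$ the second pair contributes $0$, and the first contributes $1$ exactly when $P=P(y)$.
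\end{proof}

\begin{proof}[Proof of Proposition $\ref{key}${\rm (a)}]
Let $s$ be the code of a full computation and let $y\in G$. We have
\[ b_i^-\preceq a_i^-,\qquad a_i^+\preceq b_i^+,\qquad ps_*\preceq pc,\qquad \ell\preceq c\quad(\ell\in\Lambda), \]
so by Example 1
\begin{equation}\label{positive}
\xi_\tau(D_j,y)\geq0\quad\text{for $j=2,3,4$ and all $\tau$.}
\end{equation}
Let $\alpha_J$ be $1$ if $ps_*<_{JB}y$ and $0$ otherwise. Let $\eta_{i,J}$ be $1$ if $y$ is between $a_i^-$ and $a_i^+$ at time $JB$ and $0$ otherwise. With $C(J)=\sum_iC_i(J)$, define
\[ V_J=-\alpha_JC(J)+(k+1)\sum_{i=1}^k\eta_{i,J}C_i(J). \]
We claim that for every $J$
\begin{equation}\label{potential}
\Xi_J(D(s),y)\geq V_{J+1}-V_J.
\end{equation}
Since $V_J$ is periodic, summing over a period gives $\bar\xi(D(s),y)\geq0$, and (a) then follows from Lemma~\ref{criterion}.

To prove (\ref{potential}), put $T=T_J$ and write $V_{J+1}-V_J=X+(k+1)\sum_iY_i$, where
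\[ X=\alpha_JC(J)-\alpha_{J+1}C(J+1),\qquad Y_i=\eta_{i,J+1}C_i(J+1)-\eta_{i,J}C_i(J). \]
We record three facts, each of which uses the nonnegativity of the counters.

(i) If $\alpha_{J+1}=1$, then $X\leq C(J)-C(J+1)=-\delta(T)$.

(ii) If $y\leq_\tau ps_*$ at some time of block $J$, then $X\leq0$. Indeed, if $T=*$, then $C(J)=0$. Otherwise $ps_*$ has only zero digits in block $J$, so $y\leq_{JB}ps_*$ by (\ref{rule}), and $\alpha_J=0$.

(iii) If $T$ does not test $i$ and $y$ agrees with $z_i$ in block $J$, then $\eta_{i,J+1}=\eta_{i,J}$ and $Y_i=\eta_{i,J}\Delta_i(T)$. In all other cases $Y_i\leq0$. Indeed, if $T$ tests $i$, then $C_i(J+1)=0$. If it does not, then $a_i^-$ and $a_i^+$ both agree with $z_i$ in block $J$, and (\ref{between}) applies.

By (i) and (ii) we have $X\leq k$. By (iii) at most one $Y_i$ is positive, and it is at most $1$. Therefore
\begin{equation}\label{crude}
V_{J+1}-V_J\leq2k+1.
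\end{equation}

If $\xi_\tau(D_3,y)>0$ at some time of the block, then (\ref{trivial}) and (\ref{positive}) give $\Xi_J(D(s),y)\geq K_3-K_1=2k+1$, which proves (\ref{potential}). So assume that $\xi_\tau(D_3,y)$ vanishes throughout the block. Then no digit of $y$ in this block exceeds that of $u$, and Lemma~\ref{signal} gives
\[ \Xi_J(D_1,y)=y_{JB+1}\,g(T,P(y)). \]

Suppose that $y_{JB+1}=0$. After place $1$ the element $y$ is below $pc$. It is not between $ps_*$ and $pc$, so $y\leq_{JB+2}ps_*$. By (ii) and (iii), the right-hand side of (\ref{potential}) is at most $0$. The left-hand side is at least $0$ by (\ref{positive}).

Suppose that $y_{JB+1}=1$. If $P(y)$ is none of $P_0,\dots,P_k$, then $g(T,P(y))=2k+1$ and (\ref{crude}) applies. Otherwise $y$ agrees with some $z_i$ in block $J$. Its digit in place $4$ shows that $\alpha_{J+1}=1$, so $X\leq-\delta(T)$. Also $Y_{i'}\leq0$ for $i'\neq i$. This proves (\ref{potential}) if $i=0$. For $i\geq1$ it remains to show that
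\[ \Delta_i(T)+\Xi_J(D_2,y)\geq Y_i. \]
This is clear from (iii) and (\ref{positive}) if $T$ tests $i$ or if $\eta_{i,J}=1$. In the remaining case $Y_i=0$ and $\eta_{i,J+1}=0$. Since $y$ agrees with $z_i$ in the block, it is between $b_i^-$ and $b_i^+$ at time $JB+B$. It is not between $a_i^-$ and $a_i^+$ at that time, so $\Xi_J(D_2,y)\geq1\geq-\Delta_i(T)$. This establishes (\ref{potential}).
\end{proof}

For part (b) we need only certain $y$. Call $y\in G$ {\it special\/} if in every block it agrees with one of $z_0,\dots,z_k$. A special $y$ satisfies $y\preceq u$ and is above $pc$, $p^3c$, and $p^4c$ at all times. Thus, for any $s$ and all $\tau$,
\begin{equation}\label{negative}
\xi_\tau(D_3,y)\leq0,\qquad\xi_\tau([p^j\ell]-[p^jc],y)\leq0\quad(\ell\in\Lambda,\ j=3,4).
\end{equation}

\begin{lemma}\label{wellformed}
If $s$ satisfies $(\ref{sumc})$ and $F_{D(s)}$ is $p$-integral, then $s$ is the code of a full cycle.
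\end{lemma}

\begin{proof}
Let $NB$ be a common period of the $s_T$. A {\it defect\/} is a pair $(\ell,\tau)$, with $\ell\in\Lambda$ and $\tau$ taken mod $NB$, such that $\ell_\tau>c_\tau$. Let $d$ be the number of defects. We first show that $d=0$.

Let $y$ be one of $z_0,\dots,z_k$. Its digits are $0$ or $1$, and it has two consecutive ones only in places $3$ and $4$. At a defect, either $\ell_\tau\geq2$, or $\ell_\tau=1$ and $\tau\not\equiv0\pmod B$. In both cases $\ell_\tau>y_{\tau+j}$ for some $j\in\{3,4\}$. Then $y$ is below $p^j\ell$ at time $\tau+j+1$, and the pair $[p^j\ell]-[p^jc]$ contributes $-1$ at that time. By (\ref{negative}),
\begin{equation}\label{reward}
\sum_{J=0}^{N-1}\Xi_J(K_3D_3+K_4D_4,y)\leq-K_4d.
\end{equation}

Call block $J$ {\it good\/} if blocks $J-2$, $J-1$, and $J$ contain no defect. At most $3d$ blocks in a period are not good. Let $J$ be good. For $\ell\in\Lambda$ and $0\leq j<B$, the digits of $p^j\ell$ in blocks $J-1$ and $J$ are at most those of $p^jc$. Consider the additions
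\[ h_P+p^2s_T,\qquad h_P'+p^2s_T,\qquad z_i+p^{4i+3}m_i. \]
In each of them both summands have digit $0$ in some place of block $J-1$, namely place $1$ for the first two and place $0$ for the third. The sum of their digits is at most $1$ throughout blocks $J-1$ and $J$. By (\ref{carry}), the carries $\kappa_\tau$ vanish for $JB\leq\tau\leq JB+B$. The same is true of the addition $z_i=a_i^-+x$, where $x=p^{4i+4}m_i$. In place~$1$ of block $J-1$ we have $(z_i)_\tau=1$ and $x_\tau=0$, which forces $\kappa_{\tau+1}=0$. From then on $x_\tau\leq(z_i)_\tau$, so no new carry arises.

It follows that a good block is regular and that $a_i^-<_\tau z_i<_\tau a_i^+$ at all its times. Since $\sum_{j=0}^kg(T,P_j)=0$ for all $T$, Lemma~\ref{signal} gives
\begin{equation}\label{good1}
\sum_{j=0}^k\Xi_J(D_1,z_j)=0\quad\text{for $J$ good.}
\end{equation}
At a time of a good block, the $i$-th summand of $D_2$ contributes to $\xi_\tau(D_2,z_j)$ the indicator of $b_i^-<_\tau z_j\leq_\tau b_i^+$ minus the indicator of $a_i^-<_\tau z_j\leq_\tau a_i^+$. If $j=i$, the second indicator is $1$. If $j\neq i$, then $z_j$ is below $b_i^-$ after each of the places $4i+2$, $4i+3$, $4i+4$ of any block. As $b_i^-$ and $b_i^+$ agree in all other places, (\ref{between}) shows that the first indicator is $0$. Hence
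\begin{equation}\label{good2}
\Xi_J(D_2,z_j)\leq0\quad\text{for $J$ good and $0\leq j\leq k$.}
\end{equation}

We use (\ref{trivial}) for the blocks that are not good. Lemma~\ref{criterion}, together with (\ref{reward}), (\ref{good1}), and (\ref{good2}), now gives
\[ 0\leq\sum_{j=0}^k\sum_{J=0}^{N-1}\Xi_J(D(s),z_j)\leq(k+1)\big(3d(K_1+K_2)-K_4d\big)=-(k+1)d. \]
Thus $d=0$, that is, $\ell\preceq c$ for all $\ell\in\Lambda$.

If $x,x'\preceq c$ both have digit $1$ in some block, then in that block $x+x'$ has digit $2$ in place $0$ (if $p>2$) or digit $1$ in place $1$ (if $p=2$). So the conditions $s_T+s_{T'}\preceq c$ show that no two of the $s_T$ have a nonzero digit in the same block. By (\ref{sumc}), each block $J$ then contains a nonzero digit of exactly one of them, say $s_{T_J}$. The conditions $p^Bs_T+s_{T'}\preceq c$ show that $(T_J)$ is a path. It uses every edge, because no element of $G$ has all its digits zero.
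\end{proof}

\begin{proof}[Proof of Proposition $\ref{key}${\rm (b)}]
By Lemma~\ref{wellformed}, $s$ is the code of a full cycle, of period $N$ say. We must show that it is balanced. Call the sum of $\Delta_i(T_J)$ over an $i$-segment the {\it total\/} of the segment. Let $S_i\leq0$ be the sum of the negative totals of $i$-segments in one period, and put $S=\sum_{J=0}^{N-1}\delta(T_J)$. Then $S$ is the sum of the totals of all segments of all counters in one period, so
\begin{equation}\label{Slower}
S\geq S_1+\cdots+S_k.
\end{equation}

Fix $i$ and an $N$-periodic set of $i$-segments. Let $y$ be the special element that agrees with $z_i$ on the blocks of these segments and with $z_0$ on all other blocks. We claim that $\xi_\tau(D_2,y)=0$ for all $\tau$. The members of the pair $(a_j^+,b_j^+)$ differ only in place $4j+3$ of the blocks $J$ for which $T_J$ does not test $j$. Those of the pair $(b_j^-,a_j^-)$ differ only in place $4j+4$ of the same blocks. By (\ref{between}) it suffices to check that $y$ is not between the members of the pair directly after such a place.

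If $y$ does not agree with $z_j$ in block $J$, its digits in places $4j+2$, $4j+3$, $4j+4$ are zero. The four elements $a_j^\pm,b_j^\pm$ have digit $1$ in place $4j+2$, so $y$ is below all of them at the times in question. Otherwise $j=i$, and $J$ lies in one of the chosen segments, which begins at some $J_0<J$. In block $J_0$, the element $a_i^+$ has one more digit $1$ than $y$ and $a_i^-$ has one fewer. In blocks $J_0+1,\dots,J$ all three agree. So $a_i^-<_\tau y<_\tau a_i^+$ at all times of block $J$. This proves the claim.

By the claim, (\ref{negative}), and Lemma~\ref{criterion}, we have $\sum_{J=0}^{N-1}\Xi_J(D_1,y)\geq0$. We evaluate this sum by Lemma~\ref{signal}. Choosing no segments gives $S\leq0$. Choosing the $i$-segments with negative total gives $(k+1)S_i\geq S$. Take $i$ with $S_i$ minimal. Then (\ref{Slower}) yields $(k+1)S_i\geq kS_i$, so $S_i=0$. Thus no segment of any counter has negative total. Since $S\leq0$, all totals are zero.
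\end{proof}

\section{Exponential sums}

In this section we prove Theorem~\ref{sums}. For $x\in G$, let $\{x\}_\tau\in[0,1)$ be the fractional part of $\fr{x}_\tau$ and let $\|x\|$ be its mean over $\tau$. Then $\|0\|=0$, and $\|x\|+\|{-x}\|=1$ for $x\neq0$. If $x$ is the class of $j/(1-p^b)$ with $0\leq j<p^b-1$, then (\ref{digit}) gives $\|x\|=w_p(j)/(b(p-1))$.

Let $\omega$ be the Teichm\"uller character and write $\chi_i=\omega^{-e_i}$. Let $s(\chi)\in G^m$ be the class of $(e_1,\dots,e_m)/(1-q)$. Every element of $G^m$ arises in this way. The following consequence of Stickelberger's theorem is well known (compare \cite{Ax,MSCK} and \cite[Section~7]{AS}). It holds even if the list ${\bf a}_1,\dots,{\bf a}_N$ has repetitions, which do not affect $\mu(A,\chi)$.

\begin{lemma}\label{stick}
One has
\[ \mu(A,\chi)=\inf\bigg\{\sum_{j=1}^N\|x_j\|\;\bigg|\;x_1,\dots,x_N\in G,\ \sum_{j=1}^Nx_j{\bf a}_j=(s(\chi),0,\dots,0)\text{ in }G^n\bigg\}. \]
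\end{lemma}

\begin{proof}
Let $|\F|=p^b$. For $t\in\F$ one has $\Psi({\rm Tr}\,t)=\sum_{i=0}^{p^b-1}\gamma_i\omega(t)^i$, where $\omega(0)^0=1$ and $\ord\gamma_i=w_p(i)/(p-1)$ by Stickelberger's theorem. By orthogonality,
\[ S(\lambda,\chi)=(p^b-1)^n\sum\prod_{j=1}^N\gamma_{i_j}\omega(\lambda_j)^{i_j}, \]
summed over those $(i_1,\dots,i_N)\in\{0,\dots,p^b-1\}^N$ for which the classes $x_j$ of $i_j/(1-p^b)$ satisfy the equation in the lemma. The monomials of degree less than $p^b$ in each variable are linearly independent as functions on $\F^N$. So the minimum of $\ord S(\lambda,\chi)$ over $\lambda$ is the minimum of $\sum_jw_p(i_j)/(p-1)$. An exponent $p^b-1$ can be replaced by $0$, so it does not occur in a minimal term. Now divide by $b$ and let $\F$ vary.
\end{proof}

Let $D=\sum_{j=1}^r[a_j]-\sum_{j=1}^{r'}[b_j]$ with $r'\leq r$. We call this expression {\it nonresonant\/} if all the elements occurring in it are nonzero and $a_i\neq b_j$ for all $i,j$. Put $b_j=0$ for $r'<j\leq r$ and define
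\begin{equation}\label{W}
W_D(y)=\sum_{j=1}^r\big(\|a_j-y\|+\|{-a_j}\|+\|y-b_j\|+\|b_j\|\big).
\end{equation}

\begin{lemma}\label{gauss}
One has $\inf_{y\in G}W_D(y)\leq r+r'$. If equality holds, then $F_D$ is $p$-integral. The converse is true if $D$ is nonresonant.
\end{lemma}

\begin{proof}
The number $\{a-y\}_\tau$ equals $\fr{a}_\tau-\fr{y}_\tau+1$ if $a<_\tau y$ and equals $\fr{a}_\tau-\fr{y}_\tau$ otherwise. Also $\{-a\}_\tau=1-\fr{a}_\tau$. Let $n(y)$ be the number of $j\leq r$ with $b_j=y$. Adding up and taking means, we find
\begin{equation}\label{Wxi}
W_D(y)=2r-n(0)+\bar\xi(D,y)-n(y).
\end{equation}
Note that $2r-n(0)\leq r+r'$. If $y$ has just one nonzero digit in a long period, then $\bar\xi(D,y)$ is close to $0$. This proves the inequality. If equality holds, then (\ref{Wxi}) gives $\bar\xi(D,y)\geq0$ for all $y$, so $F_D$ is $p$-integral by Lemma~\ref{criterion}.

Suppose that $D$ is nonresonant and $F_D$ is $p$-integral. Then $n(0)=r-r'$, and we must show that $\bar\xi(D,y)\geq n(y)$. For $y=0$ both sides equal $r-r'$. If $n(y)=0$, we use Lemma~\ref{criterion}. In the remaining case $y$ is nonzero and differs from all the $a_j$. Let $y'$ be obtained from $y$ by increasing one digit in each long period. Then $y<_\tau y'$ for all $\tau$. Any element of $D$ other than $y$ compares in the same way with $y$ and with~$y'$, except at a bounded number of times in each long period. So $\bar\xi(D,y')$, which is nonnegative, tends to $\bar\xi(D,y)-n(y)$ as the period grows.
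\end{proof}

\begin{lemma}\label{nonres}
Collect the coefficients of each $[h_P]$ and of each $[h_P']$ in $D_1$. If $s$ is the code of a full cycle, the resulting expression $(\ref{Ds})$ is nonresonant.
\end{lemma}

\begin{proof}
We first check that $\ell\neq c$ for all $\ell\in\Lambda$. The cycle uses at least three edges, so counting the digits equal to $1$ settles $s_T$, $s_T+s_{T'}$, and $p^Bs_T+s_{T'}$ with $T\neq T'$. The cycle uses a loop that tests nothing, so $m_i\neq c$. If $p^Bs_T+s_T=c$, then $T$ is every second edge of the cycle. Either $T$ is that loop or it both precedes and follows it. In both cases $T$ can follow itself, so this form is not in $\Lambda$.

Every element occurring in $D(s)$ has a zero digit, so it is nonzero. Define its {\it support\/} to be the set of places in which it has a nonzero digit in some block. The elements of $D_1$ are the only ones whose support contains $0$. They are pairwise distinct, since the $s_T$ are. The element $u$ is the only other one whose support contains $5$. Among the remaining elements, the only pairs that have equal supports and opposite signs are
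\[ (a_i^+,b_i^+),\qquad(ps_*,pc),\qquad(p^3\ell,p^3c),\qquad(p^4\ell,p^4c). \]
Their members are distinct by the first paragraph.
\end{proof}

The characters in Theorem~\ref{sums} are unrestricted, so we need to enforce (\ref{sumc}) by further integrality conditions.

\begin{lemma}\label{clock}
For $x\in G$ put $d=(p-1)x$ and consider the divisors
\begin{gather*}
[jx]-[(j+1)x]\quad(1\leq j\leq p-2),\qquad[p^jd]-[-d]\quad(1\leq j<B),\\
[-(1+p+\cdots+p^{B-2})d]-[(1+p^{B-1})d].
\end{gather*}
If $x=c$, they are nonresonant and their series are $p$-integral. Conversely, if $d\neq0$ and their series are $p$-integral, then $x=p^jc$ for some $j$.
\end{lemma}

\begin{proof}
We use Example 1. The first assertion follows by writing out the digits. For the second, $x\neq0$ implies $\fr{x}_\tau<1$, so the relation $jx\preceq(j+1)x$ shows that the addition $jx+x$ has no carries. Hence $d_\tau=(p-1)x_\tau$, and all digits of $x$ are $0$ or~$1$. The relations $p^jd\preceq-d$ show that any two ones of $x$ are at distance at least $B$. If $x_\tau=1$ and $x_{\tau+B}=0$, then the digit at position $\tau+B$ is $p-1$ for $-(1+p+\cdots+p^{B-2})d$ and is $0$ for $(1+p^{B-1})d$. This contradicts the last relation. So consecutive ones are at distance exactly $B$.
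\end{proof}

\begin{proof}[Proof of Theorem $\ref{sums}$]
Let $E$ be recursively enumerable but not recursive, and consider the machine $M_e$ of Lemma~\ref{machines}. Put $m=|{\mathcal T}|$, let $s$ range over all of $G^m$, and put $x=\sum_Ts_T$ and $d=(p-1)x$. Let ${\mathcal D}$ consist of the divisors of Lemma~\ref{clock} and of the expression for $D(s)$ in Lemma~\ref{nonres}, with $c$ replaced everywhere by $x$. All elements of these divisors are linear forms in $s$ with integer coefficients. Introduce a variable $y_D\in G$ for each $D\in{\mathcal D}$ and put
\begin{equation}\label{total}
W(s,y)=\sum_{D\in{\mathcal D}}W_D(y_D)+\|d\|+\|{-d}\|+\sum_{T\in{\mathcal T}}\big(\|s_T\|+\|{-s_T}\|\big).
\end{equation}
Let $\nu$ be $m+1$ plus the sum of the numbers $r+r'$ attached to the $D\in{\mathcal D}$.

We claim that $e\in E$ if and only if $\inf_yW(s,y)\geq\nu$ for some $s$. If $e\in E$, take for $s$ the code of a full computation, and apply Proposition~\ref{key}(a) and Lemmas~\ref{gauss}, \ref{nonres}, and~\ref{clock}. Conversely, suppose that the inequality holds. The $y_D$ vary independently, so Lemma~\ref{gauss} shows that $d\neq0$ and that $F_D$ is $p$-integral for every $D\in{\mathcal D}$. By Lemma~\ref{clock}, $x=p^jc$ for some $j$. Then $p^{-j}s$ satisfies (\ref{sumc}) and $F_{D(p^{-j}s)}$ is $p$-integral. By Proposition~\ref{key}(b), $M_e$ has a full balanced cycle, so $e\in E$.

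It remains to realize (\ref{total}) by a set $A$. We can write $W(s,y)=\sum_{j=1}^N\|\ell_j(s,y)\|$, where the $\ell_j$ are linear forms with integer coefficients. In each $W_D$ substitute $y_D+b_1$ for $y_D$. This does not change the infimum over $y$, and it makes $y_D$ one of the forms. With $t=|{\mathcal D}|$, we may thus assume that $\ell_1,\dots,\ell_m$ are the $s_T$ and that $\ell_{m+1},\dots,\ell_{m+t}$ are the $y_D$. Let ${\bf a}_1,\dots,{\bf a}_N\in\Z^{N-t}$ be the columns of the matrix of the map
\[ (x_1,\dots,x_N)\longmapsto\Big(x_1,\dots,x_m,\ \big(x_j-\ell_j(x_1,\dots,x_{m+t})\big)_{j>m+t}\Big). \]
Lemma~\ref{stick} gives $\mu(A,\chi)=\inf_yW(s(\chi),y)$. Since $A$, $m$, and $\nu$ are computable from~$e$, an algorithm as in the theorem would decide membership in $E$.
\end{proof}

\section{A single $A$-hypergeometric series}

We now prove Theorem~\ref{pspace}. The upper bound comes from the cutting argument of Blache\cite[Section~1.1]{B} and \cite[Section~6]{AS}, which we phrase in terms of a graph.

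\begin{lemma}\label{upper}
Given $A$ and $v\in R$, one can decide in polynomial space whether $\Phi_v$ is $p$-integral.
\end{lemma}

\begin{proof}
Identify $A$ with the matrix with columns ${\bf a}_j$. Put $\beta=Av$, and let $d$ be the least common denominator of the $v_j$. Let $\Gamma$ be the set of $\gamma\in d^{-1}\Z^n$ with $|\gamma_i|\leq\sum_j|a_{ij}|$ for all $i$. For each $\delta\in\{0,\dots,p-1\}^N$ with $\gamma=A\delta+p\gamma'$, draw an edge of cost $\sum_j\delta_j$ from $\gamma$ to $\gamma'$.

A closed walk at $\beta$ with labels $\delta^0,\dots,\delta^{b-1}$ gives the element $v'=(1-p^b)^{-1}\sum_\tau\delta^\tau p^\tau$ of $R_\beta$, and $w(v')$ is the mean cost of the walk. Every $v'\in R_\beta$ arises in this way. Indeed, the images under $A$ of the cyclic digit shifts of $v'$ satisfy the required bounds, are $p$-integral, and lie in $d^{-1}\Z[1/p]^n$, so they belong to $\Gamma$.

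Every closed walk splits into simple closed walks, and each of these may be repeated as often as we like. So $w(R_\beta)$ is the least mean cost of a closed walk of length at most $|\Gamma|$ in the strongly connected component of $\beta$. By (\ref{AScrit}), $\Phi_v$ fails to be $p$-integral exactly when there are walks from $\beta$ to some $\gamma$, from $\gamma$ to itself, and from $\gamma$ to $\beta$, each of length at most $|\Gamma|$, the second having mean cost less than $w(v)$. These can be guessed one edge at a time, storing only polynomially many bits. Savitch's theorem\cite{S}, that nondeterministic and deterministic polynomial space coincide, completes the proof.
\end{proof}

For the lower bound, fix a one-tape Turing machine that accepts a PSPACE-complete language in polynomial space. On a given input it works within $K\geq2$ cells. We regard a configuration as a set of pairs $(i,a)$, one for each cell $i$, where $a$ records the tape symbol and, if the head is at $i$, the state. We may assume that each move rewrites the cell under the head and one adjacent cell, and that there is a unique accepting configuration.

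We make a list of {\it rules}, each of which {\it consumes\/} a set of pairs and {\it produces\/} a set of pairs. Each possible move gives a rule that consumes two pairs and produces two pairs in the same cells. For each pair there is an idle rule that consumes and produces it. A rule $\rho_0$ consumes nothing and produces the initial configuration. A rule $\rho_1$ consumes the accepting configuration and produces nothing. Introduce an integer variable $x_\rho$ for each rule, subject to the equations
\begin{equation}\label{flow}
\sum_{\rho\text{ consumes }(i,a)}x_\rho=p\sum_{\rho\text{ produces }(i,a)}x_\rho\qquad\text{for all $(i,a)$.}
\end{equation}
Each cell determines two sets of rules: those that consume a pair in that cell, and those that produce one. Let $U$ run over these $2K$ sets, and for $x\geq0$ put
\[ H_U(x)=\frac{\big((p-1)\sum_{\rho\in U}x_\rho\big)!}{\prod_{\rho\in U}x_\rho!^{\,p-1}},\qquad H(x)=\frac{x_{\rho_0}!^{\,p}}{(px_{\rho_0})!}\prod_UH_U(x)^{2p}. \]

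\begin{lemma}\label{ratio}
The input is accepted if and only if $\ord H(x)<0$ for some solution $x$ of $(\ref{flow})$ in nonnegative integers.
\end{lemma}

\begin{proof}
Let $x_\rho^{(\tau)}$ be the least nonnegative residue of $x_\rho$ mod $p^\tau$ and put
\[ \kappa_{U,\tau}=\bigg\lfloor\frac{p-1}{p^\tau}\sum_{\rho\in U}x_\rho^{(\tau)}\bigg\rfloor. \]
Legendre's formula gives
\begin{equation}\label{ordH}
\ord H(x)=2p\sum_U\sum_{\tau\geq1}\kappa_{U,\tau}-w_p(x_{\rho_0}).
\end{equation}
We say that $\rho$ {\it fires\/} at $\tau\geq0$ if the coefficient of $p^\tau$ in the base $p$ expansion of $x_\rho$ is nonzero.

Suppose that the machine accepts after $t$ moves. Define $x$, with all digits $0$ or $1$, by firing $\rho_0$ at $0$, the $\tau$-th move and the idle rules of the untouched cells at $\tau=1,\dots,t$, and $\rho_1$ at $t+1$. Then (\ref{flow}) holds and all $\kappa_{U,\tau}$ vanish, so $\ord H(x)=-1$.

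Now suppose that the machine does not accept, and let $x\geq0$ satisfy (\ref{flow}). Call $\tau\geq0$ {\it clean\/} if $\kappa_{U,\tau}=\kappa_{U,\tau+1}=0$ for all $U$. If $b$ is the number of positions that are not clean, then $b\leq2\sum_{U,\tau}\kappa_{U,\tau}$. At a clean position the digits of the $x_\rho$, $\rho\in U$, sum to at most $1$, and no carry enters that position when any of these $x_\rho$ are added. So if $\tau$ and $\tau+1$ are clean, (\ref{flow}) shows that the pairs consumed at $\tau+1$ are exactly those produced at $\tau$.

Let $\rho_0$ fire at a clean position. The pairs produced there form the initial configuration. Suppose that the pairs produced at a clean position $\tau$ form a reachable configuration and that $\tau+1$ is clean. This configuration is not the accepting one, so it is consumed at $\tau+1$ by idle rules and at most one move. These rules produce a pair in every cell. Hence $\rho_0$ does not fire at $\tau+1$, and the pairs produced at $\tau+1$ again form a reachable configuration. As $x$ has only finitely many nonzero digits, this process must meet a position that is not clean, no later than the next firing of~$\rho_0$. Therefore $\rho_0$ fires at no more than $b$ clean positions, and
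\[ w_p(x_{\rho_0})\leq b+(p-1)b\leq2p\sum_{U,\tau}\kappa_{U,\tau}. \]
By (\ref{ordH}), $\ord H(x)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{pspace}$]
By Lemma~\ref{upper} it remains to prove hardness. Write
\[ H(x)=\frac{\ell_1(x)!\cdots\ell_M(x)!}{\ell_{M+1}(x)!\cdots\ell_N(x)!} \]
without cancelling any factors. The $\ell_j$ have nonnegative coefficients, the forms in the numerator and in the denominator have the same sum, and each $x_\rho$ occurs at least $2p$ times among $\ell_{M+1},\dots,\ell_N$. Let $L$ be the set of vectors
\[ \big(-\ell_1(x),\dots,-\ell_M(x),\ell_{M+1}(x),\dots,\ell_N(x)\big), \]
where $x$ runs over the integer solutions of (\ref{flow}). Since every $x_\rho$ is one of the coordinates, $L$ is the kernel in $\Z^N$ of an integer matrix that can be written down in polynomial time. We include the row $(1,\dots,1)$ in this matrix and let $A$ be its set of columns. The columns are distinct, because a nonzero element of $L$ has at least $2p$ nonzero coordinates.

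Let $v_j=-1$ for $j\leq M$ and $v_j=0$ for $j>M$. Then $L_v$ corresponds to the solutions $x\geq0$ of (\ref{flow}), and the coefficients of $\Phi_v$ are the numbers $\pm H(x)$. By Lemma~\ref{ratio}, $\Phi_v$ is $p$-integral if and only if the input is rejected. Since PSPACE is closed under complementation, the theorem follows.
\end{proof}

{\bf Remark:} If $l\in L$ has $l_j\geq0$ for all $j>M$, then $l\in L_v$. So the vector $v$ just constructed has minimal negative support in the sense of \cite{AS}, and $\Phi_v$ is a solution of the $A$-hypergeometric system with parameter $Av$.

\end{document}
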